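# Asymptotic enumeration of O(n) loop-decorated maps in every genus, for every n > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Eynard showed that the generating functions of the O(n) loop model on maps of all topologies obey a topological recursion. We solve this recursion asymptotically for every $n>0$ and all nonnegative face weights. Exactly six universality classes occur. In each class we obtain the sharp asymptotic number of configurations in every topology, with explicit, positive, universal constants. In the logarithmic class at $n=2$, the constants have generating function $1/(4\sin s\,\sin 2s)$.

## 1. Introduction

### The model

Fix $n>0$, $h>0$ and finitely many weights $q_j\ge0$ with $j\ge3$. A *configuration* is a connected map on a closed oriented surface, with $k\ge0$ distinct labelled rooted faces (the boundaries) and a set of disjoint simple loops on the dual map. Loops visit only non-boundary triangles.

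The weight is $t$ per vertex, $n$ per loop, $h$ per visited triangle and $q_j$ per unvisited non-boundary face of degree $j$, divided by the number of automorphisms. Let $T^{(g)}_{l_1,\dots,l_k}(t)$ be the generating function in genus $g$ with boundary lengths $l_i$. For $k=0$ we write $F_g$. This is the model of [BE].

### Previous results

Borot and Eynard [BE, Theorem 4.2] proved that the topological recursion computes these series for $|n|<2$, and derived scaling exponents from it. Borot, Eynard and Orantin [BEO] extended the recursion to general loop models. They deduced asymptotics under an assumption on the existence of scaling exponents [BEO, Proposition 5.4].

The strongest asymptotic result in positive genus that I know is due to Borot and Garcia-Failde [BGF], building on [BBG, BBD]. They treat triangulations with $0<n<2$ in the dense and dilute phases, and state asymptotics in all topologies up to a constant factor. They also treat bending energy, long boundaries and nesting, which we do not.

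Further rigorous planar results include [Ko, BD] for $n<2$, [DHPW] for the fully packed model at $n=2$, and the tree scaling limit [O] for the fully packed model at $n>2$. For $n>2$, the exponents $1/2$ and $1/3$ were found in the physics literature [EK, DK]. For maps without loops, universality in every genus goes back to [BC]; see also [BGH].

### Results

For $n\le2$ write $n=2\cos\pi\nu$ with $0\le\nu<\frac12$. The six classes are as follows.

| class | loop weight | $\gamma$ | $p$ | $C_1$ |
|---|---|---|---|---|
| generic | $n>0$ | $-1/2$ | $2$ | $1/48$ |
| dense | $n<2$ | $-\nu/(1-\nu)$ | $2-2\nu$ | $\frac{(1-2\nu)(5-3\nu)}{48(1-\nu)}$ |
| dilute | $n<2$ | $-\nu$ | $2$ | $\frac{(1-\nu)(5-6\nu)}{48}$ |
| marginal | $n=2$ | $0$ | $2$ | $5/48$ |
| polymer | $n>2$ | $1/2$ | $2$ | $1/4$ |
| touching | $n>2$ | $1/3$ | $3$ | $13/72$ |

Put $\iota=1$ in the marginal class and $\iota=0$ otherwise. Section 2 defines explicit finite sums $A_{g,k}$. They depend only on the class and, in the dense and dilute classes, on $n$.

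**Theorem 1.** *For every $n,h>0$ and $q_j\ge0$, there are a class in the table and positive numbers $t_*,D,w_1,w_2,\dots$ such that, for all fixed $g,k\ge0$ and $l_i\ge1$,*
$$[t^v]\,T^{(g)}_{l_1,\dots,l_k}\sim C_g\,\big(D\,v^{2-\gamma}\log^{2\iota}v\big)^{g-1}\;v^{k-1}\,t_*^{-v}\prod_{i=1}^k w_{l_i}\qquad(v\to\infty).$$
*The constant $C_g$ is strictly positive. For any $k\ge1$ with $2g-2+k>0$ it equals*
$$C_g=\frac{A_{g,k}}{p^k\,\Gamma\big((2-\gamma)(g-1)+k\big)}.\tag{1.1}$$

**Theorem 2.** *In the marginal class, $D=(4\pi t_*)^{-2}$ and*
$$\sum_{g\ge0}C_g\,s^{2g-2}=\frac1{4\sin s\,\sin 2s}=\frac1{8s^2}+\frac5{48}+\frac{53}{960}s^2+\cdots .$$

This is the series found by Gross and Klebanov [GrK] for the $c=1$ string at twice the self-dual radius.

**Theorem 3.** *The fully packed model (all $q_j=0$) is dense for $n<2$, marginal for $n=2$ and polymer for $n>2$. For each $n$, every class allowed by the table occurs for some weights on triangulations.*

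To my knowledge, the following are new:

- the unconditional and exhaustive classification for arbitrary face weights;
- proofs of the asymptotics in positive genus for $n\ge2$;
- the formula for the constants, with a proof that they never vanish;
- the closed form at $n=2$.

The proof uses several known ideas. The Fourier diagonalisation in Section 4 goes back to [GaK, K]; see also [Bu]. Graph sums with intersection numbers were used for loop gases in [HK]. The touching sum is the genus expansion predicted for touching surfaces in [KH].

## 2. Graph sums and the universal constants

A *local curve* consists of finitely many points, each with a local involution $\zeta\mapsto-\zeta$, together with a form $\omega_{0,1}$ and a symmetric bidifferential $B$. The *even part* of $f(\zeta)d\zeta$ is $\frac12(f(\zeta)+f(-\zeta))d\zeta$. At each point, write the even part of $-\omega_{0,1}$ as
$$\Big(y\,\zeta^2-\sum_{m\ge2}\frac{s_m\,\zeta^{2m}}{(2m-1)!!}\Big)d\zeta,\qquad y\neq0 .$$
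At each pair of points, $B$ equals $\sum B_{ij}\zeta^i\zeta'^j\,d\zeta\, d\zeta'$, plus $d\zeta\, d\zeta'/(\zeta-\zeta')^2$ if the points coincide. The topological recursion with kernel
$$\frac{\frac12\int_{-\zeta}^{\zeta}B(z_0,\cdot)}{\omega_{0,1}(\zeta)-\omega_{0,1}(-\zeta)}$$
defines forms $\omega_{g,k}$ for $2g-2+k>0$.

A *stable graph* of type $(g,k)$ is a connected graph with $k$ labelled legs. Each vertex $\mathsf v$ has a genus $g_{\mathsf v}$ and a valence $k_{\mathsf v}$ with $2g_{\mathsf v}-2+k_{\mathsf v}>0$, and $\sum g_{\mathsf v}+b_1=g$.

Given holomorphic germs of forms $\ell_1,\dots,\ell_k$, define $\mathcal A_g(\ell_1,\dots,\ell_k)$ as follows. Sum over stable graphs with weight $1/|\mathrm{Aut}|$, over assignments of a point to each vertex, and over labels $d\ge0$ on half-edges and legs. Multiply the following weights:

- for leg $i$, the weight $(2d-1)!!\,[\zeta^{2d}d\zeta]\,\ell_i$;
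- for an edge, the weight $(2d-1)!!\,(2d'-1)!!\,B_{2d,2d'}$;
- for a vertex, the weight
$$\sum_{j\ge0}\frac{y^{-(2g_{\mathsf v}-2+k_{\mathsf v}+j)}}{j!}\sum_{m_1,\dots,m_j\ge2}\Big\langle\prod\tau_d\;\tau_{m_1}\cdots\tau_{m_j}\Big\rangle_{g_{\mathsf v}}s_{m_1}\cdots s_{m_j}.$$

The brackets are $\psi$-class intersection numbers. The theorem of [E1] and [DOSS, §3] is
$$\omega_{g,k}(z_1,\dots,z_k)=\mathcal A_g\big(B(z_1,\cdot),\dots,B(z_k,\cdot)\big).\tag{2.1}$$
Hence $\mathcal A_g(\ell_1,\dots,\ell_k)$ is the sum of the iterated residues of $\omega_{g,k}\prod\int\ell_i$. In particular it does not depend on the coordinates $\zeta$.

By dimension, a vertex term has $j\le3g_{\mathsf v}-3+k_{\mathsf v}$, with equality only if all $d=0$ and all $m_i=2$. Also
$$\sum_{\mathsf v}(2g_{\mathsf v}-2+k_{\mathsf v})=2g-2+k,\qquad \sum_{\mathsf v}(3g_{\mathsf v}-3+k_{\mathsf v})+\#\text{edges}=3g-3+k.\tag{2.2}$$

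**Definition of $A_{g,k}$.** Put $I_{g,k}=\langle\tau_0^k\tau_2^{3g-3+k}\rangle_g/(3g-3+k)!>0$.

- *Generic:* $A_{g,k}=I_{g,k}$.
- *Polymer:* $A_{g,k}=\sum1/|\mathrm{Aut}|$, over stable graphs whose vertices are all trivalent of genus $0$.
- *Touching:* $A_{g,k}=\sum|\mathrm{Aut}|^{-1}\prod_{\mathsf v}I_{g_{\mathsf v},k_{\mathsf v}}$, over all stable graphs.
- *Dense, dilute, marginal:* put $\mu=1-\nu$, $1+\nu$, $1$ respectively. Then $A_{g,k}=\mathcal A_g(\ell,\dots,\ell)$ for the curve with the single point $\theta=0$ and
$$\omega_{0,1}=-\frac{\sin\theta\,\sin\mu\theta}{\mu}\,d\theta,\qquad B=-H_\nu'(\theta-\theta')\,d\theta\,d\theta',\qquad \ell=\cos(\nu\theta)\,d\theta,\tag{2.3}$$
where $H_\nu(\theta)=\cos((1-\nu)\theta)/\sin\theta$.

In the last case $A_{1,1}=(\mu+6(1-\nu)^2-2)/24$, which gives the corresponding entries $C_1$ in the table.

Set
$$J_n(E)=\frac{E\sinh\pi E}{2\cosh\pi E-n}.$$
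For $0<\nu\le\frac12$ we have the classical integral $\int_0^\infty\sin(E\chi)\frac{\cosh(1-\nu)\chi}{\sinh\chi}d\chi=\pi J_n(E)/E$. Fourier inversion gives, for small $\theta$,
$$-H_\nu'(\theta)=\theta^{-2}+2\int_0^\infty\big(J_n(E)-\tfrac E2\big)\cosh(E\theta)\,dE.\tag{2.4}$$
The case $\nu=0$ follows by a monotone limit.

**Lemma 4.** *$A_{g,k}>0$.*

*Proof.* Only (2.3) needs an argument. Use the coordinate $\zeta=2\sin(\theta/2)$. Then
$$\frac{\sin\theta\sin\mu\theta}{\mu}d\theta=\zeta^2\,{}_2F_1\big(\tfrac12+\mu,\tfrac12-\mu;\tfrac32;\tfrac{\zeta^2}4\big)d\zeta,\qquad \cos(u\theta)\,d\theta={}_2F_1\big(\tfrac12+u,\tfrac12-u;\tfrac12;\tfrac{\zeta^2}4\big)d\zeta.$$
Since $\frac12<\mu<\frac32$, all $s_m$ are positive. The second series has positive coefficients for $u=\nu$ and for $u=iE$.

We have $\frac12(H_{1/2}(\theta-\theta')+H_{1/2}(\theta+\theta'))\,d\theta'=\zeta\,d\zeta'/(\zeta^2-\zeta'^2)$. So all $B_{2d,2d'}$ vanish when $n=0$. By (2.4), for general $n$ they are the coefficients of
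$$2\int_0^\infty(J_n-J_0)\cosh(E\theta)\cosh(E\theta')\,dE\;d\theta\,d\theta',$$
and these are nonnegative. Thus every term of the graph sum is nonnegative, and the one-vertex graph contributes a positive amount. ∎

## 3. The recursion and the linear problem

Put $c=1/(2h)$ and $V(\lambda)=\lambda^2/2-\sum q_j\lambda^j/j$. Let $W(\lambda)=\sum_{l\ge0}T_l\lambda^{-l-1}$, where $T_l=T_l^{(0)}$ and $T_0=t$. Extend $\langle\lambda^{l_1},\dots,\lambda^{l_k}\rangle_g=T^{(g)}_{l_1,\dots,l_k}$ multilinearly to polynomials without constant term. All these series converge for small $t$, because the number of edges is $O(v)$.

### Discs

By the gasket decomposition [BBG, §2], $T_l$ counts ordinary planar maps with face weights $G_j(t)$, where
$$G(\lambda)=\sum_{j\ge1}G_j\lambda^{j-1}=\sum_jq_j\lambda^{j-1}+nW(2c-\lambda).$$
The solution for ordinary maps ([BG], [BBG, §6], [E2, Ch. 3]) gives series $S$ and $R=r^2$ in $t\,\mathbb R_{\ge0}[[t]]$, convergent for small $t$. With $\lambda(z)=S+r(z+1/z)$, they satisfy
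$$S=[z^0]G(\lambda(z)),\qquad R=t+r\,[z^1]G(\lambda(z)),\qquad W=\sum_{m\ge1}z^{-m}\,[z^m]\big(\lambda(z)-G(\lambda(z))\big).\tag{3.1}$$
Pointed gaskets are counted by $[z^0]\lambda(z)^l$, so coefficientwise
$$T_l\le t\,[z^0]\lambda(z)^l.\tag{3.2}$$
Since $G_j\ge nh^jt$, the coefficients $[t]S$, $[t]R$ and $[t^2]R$ are positive.

Put $\lambda_\pm=S\pm2r$. By (3.1),
$$(z\partial_zW)(\pm1)=\mp rM_\pm,\qquad M_\pm=1-\sum_jG_j\,P_j(S,\pm r).\tag{3.3}$$
Here $P_j=r^{-1}\sum_{m\ge1}m[z^m]\lambda(z)^{j-1}$ is a polynomial with nonnegative coefficients, and $P_3=2S+2r$.

### The linear problem

Now let $S$ and $r\ne0$ be free complex parameters with $|S|+2|r|<c$, and let $U$ be a polynomial. The problem $\mathrm{LP}(t,U)$ asks for a form
$$W\,d\lambda=\Big(t+\sum_{m\ge1}\psi_mz^{-m}\Big)\frac{dz}z,$$
with $\psi_m$ exponentially decaying, such that near $|z|=1$
$$W(z)+W(1/z)+nW(2c-\lambda)=U'(\lambda).$$
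The last term on the left is evaluated at the point of $|z|>1$ lying over $2c-\lambda$.

Define
$$K_{mm'}=-m\,[z^mz'^{m'}]\log\big(1-h\lambda(z)-h\lambda(z')\big).$$
These are power series in $S,r$ with nonnegative coefficients, and they decay exponentially in $m+m'$. So $K=(K_{mm'})_{m,m'\ge1}$ is a compact operator on $\ell^1$, holomorphic in $(S,r)$. Comparing Laurent coefficients turns $\mathrm{LP}(t,U)$ into
$$\big((1-nK)\psi\big)_m=ntK_{m0}-m[z^m]U(\lambda(z)).\tag{3.4}$$

When $1-nK$ is invertible, let $\omega^\bullet$ solve $\mathrm{LP}(1,0)$, let $\omega^\varphi$ solve $\mathrm{LP}(0,-\varphi)$, and put $\omega=t\omega^\bullet-\omega^V$. By (3.1), for small $t$ the disc form $W d\lambda$ equals $\omega$, and it satisfies the *edge equations*
$$\mathcal E_\pm:=t+\sum_m(\pm1)^m\psi_m=0.$$

### The recursion

We use the following result of [BE] and [BEO, §5], valid for small $t>0$. The cylinder form $\sum_l\langle\varphi,\lambda^l\rangle_0\lambda^{-l-1}d\lambda$ equals $\omega^\varphi$. For $2g-2+k>0$, the forms $\sum T^{(g)}_{l_1,\dots,l_k}\prod\lambda_i^{-l_i-1}d\lambda_i$ are the $\omega_{g,k}$ of the following local curve:

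- the points are $z=\pm1$, with involution $z\mapsto1/z$;
- $\omega_{0,1}=\omega$;
- $B$ is the cylinder bidifferential plus $d\lambda\,d\lambda'/(\lambda-\lambda')^2$.

For small $t$ both sides are analytic in $n$, so the case $|n|<2$ implies the general one. Sign conventions for the kernel vary. Ours gives $\omega_{1,1}=t(\lambda^2-4t)^{-5/2}d\lambda$ when $n=q_j=0$.

By (3.4),
$$B=\frac{dz\,dz'}{(z-z')^2}+\sum_{m,m'\ge1}m'\big(nK(1-nK)^{-1}\big)_{mm'}\frac{dz\,dz'}{z^{m+1}z'^{m'+1}}.\tag{3.5}$$
On a large contour, $\frac1{2\pi i}\oint\varphi B=\omega^\varphi+d\varphi$, and $d\varphi$ has zero even part. So (2.1) gives
$$\langle\varphi_1,\dots,\varphi_k\rangle_g=\mathcal A_g(\omega^{\varphi_1},\dots,\omega^{\varphi_k}).\tag{3.6}$$

### Variations

Suppose $\omega$ solves $\mathrm{LP}(t,V)$ and the edge equations. Consider a first-order variation $\delta$ of $(t,S,r,\psi)$ that preserves LP. The edge equations make $W$ holomorphic at $z=\pm1$. Hence the derivative at fixed $\lambda$,
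$$\dot\omega=\delta\omega-d(W\delta\lambda),\tag{3.7}$$
has no pole there. Differentiating LP at fixed $\lambda$ shows that $\dot\omega$ solves $\mathrm{LP}(\delta t,0)$.

If $\delta t=0$ and $1-nK$ is invertible, then $\dot\omega=0$. Evaluating (3.7) at $z=\pm1$ gives
$$\delta\mathcal E_\pm=(z\partial_zW)(\pm1)\,\delta\lambda_\pm.\tag{3.8}$$

## 4. Fourier solution for all n

Let $S\ge0$, $r>0$ and $\lambda_+<c$. Put $a=c-\lambda_+$ and $b=c-\lambda_-$. In terms of complete elliptic integrals, let $L=\pi\mathbf K'(a/b)/(2\mathbf K(a/b))$. It increases from $0$ to $\infty$ as $2r/(c-S)$ increases from $0$ to $1$. We put $L=\infty$ if $\lambda_+\ge c$.

The Jacobi function dn gives the parametrisation
$$c-\lambda=x(\chi)=\beta\sum_{j\in\mathbb Z}\operatorname{sech}\big(\chi-(2j+1)L\big),\qquad x(0)=a,\quad x(L)=b.$$
The function $x$ is even and $2L$-periodic, and $x(\chi+i\pi)=-x(\chi)$. It maps $\{0<\operatorname{Im}\chi<\pi\}/2L\mathbb Z$ conformally onto the complement of $\pm[a,b]$, with a pole at $L+i\pi/2$. We use $(\beta,L)$ as parameters in place of $(S,r)$.

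Below, $E=\pi m/L$ with $m\in\mathbb Z$, and $f_E$ is the coefficient of $e^{iE\chi}$ in a periodic function $f$.

Write a solution of $\mathrm{LP}(t,U)$ as $f(\chi)d\chi$. Then $\tilde f(\chi)=f(\chi+i\pi)$ is odd, and LP reads
$$f(\chi)-f(-\chi)-n\tilde f(\chi)=\partial_\chi U.$$
The only pole of $f$ in the strip is at $L+i\pi/2$, with residue $-t$. Shifting the contour gives $f_E=\tilde f_Ee^{\pi E}-\frac{i\pi t}L(-1)^me^{\pi E/2}$. Therefore
$$(2\cosh\pi E-n)\,\tilde f_E=iE\,U_E+\tfrac{2\pi it}L(-1)^m\sinh\tfrac{\pi E}2.\tag{4.1}$$

Take $t=0$, $U=0$ and complex $n$. Then (4.1) shows that every nonzero eigenvalue of $K$ has the form $1/(2\cosh(\pi^2m/L))$ with $m\ge1$. Define $L_n$ by $2\cosh(\pi^2/L_n)=n$ if $n>2$, and $L_n=\infty$ otherwise. Then
$$nK\text{ has spectral radius less than }1\text{ whenever }L<L_n.\tag{4.2}$$

Associate with $f\,d\chi$ the function $\frac i2(f(\chi)+f(-\chi))$. Call it $\rho$, $\rho^\bullet$, $\rho^\varphi$ for the forms $\omega$, $\omega^\bullet$, $\omega^\varphi$. By (4.1), $\rho=t\rho^\bullet-\rho^V$, and for $E\neq0$
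$$\rho^\bullet_E=\frac\pi L(-1)^m\frac{(2-n)\cosh(\pi E/2)}{2\cosh\pi E-n},\qquad \rho^\varphi_E=J_n(E)\,\varphi_E.\tag{4.3}$$
The zero modes are $\rho_0^\bullet=\pi/L$ and $\rho^\varphi_0=0$. The edge equations become $\rho(0)=\rho(L)=0$.

Let $B_{\rm cyl}=(\pi/2L)^2d\chi\,d\chi'/\sin^2\frac{\pi(\chi-\chi')}{2L}$. Pairing with $\varphi$ acts by the multiplier $J_n(E)$ for $B$, and by $|E|/2$ for $B_{\rm cyl}$. Hence the part of $B-B_{\rm cyl}$ that is even in both variables is
$$-\frac{2\pi}L\sum_{E>0}\big(J_n(E)-\tfrac E2\big)\cos(E\chi)\cos(E\chi')\,d\chi\,d\chi'.\tag{4.4}$$

We call the points $z=\pm1$ simply $+$ and $-$, and use the local coordinates $\chi=i\theta$ and $\chi=L+i\theta$ there. The even part of $\omega$ is $\rho\,d\theta$, and similarly for the legs. So the coefficients $y$ of Section 2 are $y_+=\rho''(0)/2$ and $y_-=\rho''(L)/2$.

Changing coordinates in (3.3), and using that $x'^2$ is proportional to $(x^2-a^2)(b^2-x^2)$, we get
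$$y_+=\sqrt{r/2}\;M_+\,x''(0)^{3/2},\qquad y_-=\sqrt{r/2}\;M_-\,|x''(L)|^{3/2},\qquad \frac{x''(0)}{|x''(L)|}=\frac ab.\tag{4.5}$$

For a variation as in Section 3, put $\alpha_+=-\delta a/x''(0)$ and $\alpha_-=-\delta b/x''(L)$. At fixed $\chi$, equation (3.7) becomes
$$\delta\rho=\dot\rho+\partial_\chi(\rho\,\delta x/x').\tag{4.6}$$
The function $\delta x/x'$ is $i\pi$-periodic and decreases by $2\delta L$ under $\chi\mapsto\chi+2L$. Modulo these translations, its only poles are $0$ and $L$, with residues $-\alpha_\pm$. Evaluating (4.6) at $0$ and $L$, and applying the residue theorem to $\delta x/x'$, gives
$$\delta(\rho(0))=\dot\rho(0)-y_+\alpha_+,\qquad \delta(\rho(L))=\dot\rho(L)-y_-\alpha_-,\qquad \delta L=\alpha_++\alpha_-.\tag{4.7}$$
In particular, along a solution of the edge equations,
$$\alpha_+=\frac{\rho^\bullet(0)}{y_+}\delta t,\qquad \alpha_-=\frac{\rho^\bullet(L)}{y_-}\delta t,\qquad \frac{dL}{dt}=\frac{\rho^\bullet(0)}{y_+}+\frac{\rho^\bullet(L)}{y_-}.\tag{4.8}$$
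By (3.4) and (4.2), $\rho^\bullet(0)>0$ for $L<L_n$.

## 5. The critical point

Let $t_*$ be the supremum of the $t>0$ at which $R$ and $S$ converge, $L<L_n$ and $M_+>0$. These conditions hold for small $t$ and are monotone in $t$. Since $R\ge t$, we have $0<t_*<\infty$. A star denotes the limit as $t\uparrow t_*$.

Every term of the series for $1-M_+$ increases with $t$, and $P_j(S,r)\ge P_j(S,-r)$. Keeping only the term $j=3$, we find for $0<t<t_*$
$$M_+\ge nh^3t\,(\lambda_+^*-\lambda_+),\qquad M_-\ge M_++4nh^3t\,r.\tag{5.1}$$
The first inequality will exclude all higher multicritical points.

**Lemma 5.** *For $k\ge1$ and $2g-2+k>0$, the series $\langle\varphi_1,\dots,\varphi_k\rangle_g$ is analytic at every $t\ne t_*$ with $|t|\le t_*$, and (3.6) holds on $(0,t_*)$. Moreover, $M_+^*=0$ or $L_*=L_n$.*

*Proof.* Since $\lambda_+^*\le c$, the series $R$ and $S$ converge absolutely on $|t|\le t_*$. By (3.2), so does $G(\lambda)$ for $|\lambda|<c$.

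Let $|t|\le t_*$ and $t\ne0,t_*$. Then $|S|\le S_*$. Also $|r|<r_*$, because $[t]R$ and $[t^2]R$ are positive, and $r\ne0$ by (3.1). Thus $|S|+2|r|<c$, and the value of $L$ attached to $(|S|,|r|)$ is less than $L_*\le L_n$.

The matrix $K(S,r)$ is dominated entrywise by $K(|S|,|r|)$, so $1-nK$ is invertible by (4.2). Similarly,
$$|1-M_\pm|<\sum_jG_j(t_*)P_j(S_*,r_*)\le1,$$
so $M_\pm\neq0$.

The edge equations and (3.3) persist at such $t$, by analytic continuation and continuity. By (3.8), the Jacobian of the edge equations in $(S,r)$ is invertible. The implicit function theorem continues $(S,r)$ to a neighbourhood of $t$. By (3.3)–(3.5), the right side of (3.6) is analytic there. This proves the first assertion.

If $M_+^*>0$ and $L_*<L_n$, the same argument applies at $t_*$. By Pringsheim's theorem, $R$ and $S$ then converge beyond $t_*$, and the two strict inequalities persist. This contradicts the definition of $t_*$. ∎

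Put $\Delta=1-t/t_*$. The next two sections identify the class and prove the following.

**Proposition 6.** *The limit $w(\varphi)=\lim_{t\uparrow t_*}\rho^\varphi(0)/(t\rho^\bullet(0))$ exists. There is $D>0$ such that, for $k\ge1$ and $2g-2+k>0$, the function $\langle\varphi_1,\dots,\varphi_k\rangle_g$ continues analytically to small $\Delta\neq0$ with $|\arg\Delta|<\pi$, and there*
$$\langle\varphi_1,\dots,\varphi_k\rangle_g=\Big(D\Delta^{\gamma-2}\log^{2\iota}\tfrac1\Delta\Big)^{g-1}(p\Delta)^{-k}\Big(A_{g,k}\prod_iw(\varphi_i)+o(1)\Big).$$

The edge equation $\rho(0)=0$ gives $w(V)=1$.

## 6. The case $L_*<\infty$

By Lemma 5 there are three possibilities, which define three classes:

- *generic:* $L_*<L_n$ and $y_+^*=0$;
- *polymer:* $L_*=L_n$ and $y_+^*>0$;
- *touching:* $L_*=L_n$ and $y_+^*=0$.

By (4.5) and (5.1), $y_-^*>y_+^*$. Put $\varepsilon=L_*-L$.

**Step 1: the solution is analytic in $\varepsilon$.** In the generic class, consider the edge equations in the unknowns $(t,\beta)$ at fixed $L$. By (4.7), a vector in the kernel of the Jacobian at the critical point satisfies $\rho^\bullet(0)\delta t=0$, and then $y_-\alpha_-=0$. So it is zero, and the implicit function theorem applies.

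Now let $L_*=L_n$, and put $E_1=\pi/L$. Only the modes $\pm E_1$ of (4.1) are singular at $L_*$. Write
$$\omega=\omega^{\rm reg}+u\,\sin\big(E_1(\chi-i\pi)\big)d\chi,$$
where $\omega^{\rm reg}$ has $\tilde f_{\pm E_1}=0$ and its other modes are given by (4.1). Then $\omega^{\rm reg}$ is analytic in $(t,\beta,L)$. By (3.1), $u$ has a finite limit as $t\uparrow t_*$.

We have three analytic equations for $(t,\beta,u)$: the two edge equations and (4.1) at $E_1$. For a vector in the kernel of their Jacobian, $\dot\omega$ solves $\mathrm{LP}(\delta t,0)$ at $L_n$. Then (4.1) forces $\delta t=0$, and $\dot\rho$ is a multiple of $\cos E_1\chi$. Since $\delta L=0$, (4.7) gives
$$y_+\alpha_+=\dot\rho(0)=-\dot\rho(L)=-y_-\alpha_-=y_-\alpha_+ .$$
As $y_+\ne y_-$, we get $\alpha_\pm=0$ and $\dot\omega=0$. So the kernel is trivial, and the implicit function theorem applies again.

**Step 2: edges and legs.** In the generic class, all edge and leg weights are analytic at $\varepsilon=0$, and $\rho^\bullet(0)>0$ there.

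In the other two classes, $\frac{2\pi}LJ_n(E_1)\sim1/\varepsilon$. By (4.4), all edge weights are $O(1/\varepsilon)$. Moreover $B_{00}\sim1/\varepsilon$ between equal points, and $B_{00}\sim-1/\varepsilon$ between different points. By (4.3), $\rho^\bullet$ has a simple pole at $\varepsilon=0$, and $\rho^\varphi$ has at most a simple pole. Both polar parts are multiples of $\cos E_1\chi$.

So in all three classes $w(\varphi)$ exists, and all leg weights are $O(\rho^\bullet(0))$.

**Step 3: vertices.** Suppose $y_+^*=0$. By (4.8), $\alpha_-/\alpha_+\to0$, so $\alpha_+/\delta L\to1$. By (5.1), the zero of $y_+$ at $\varepsilon=0$ is therefore simple.

Apply (4.6) with $\delta=d/dL$ at $L_*$. The term $\dot\rho=\alpha_+y_+\rho^\bullet/\rho^\bullet(0)$ vanishes there, and $\rho=\frac13s_2\chi^4+\cdots$. The coefficient of $\chi^2$ gives $dy_+/dL=-s_2$, so $s_2/y_+\sim1/\varepsilon$.

Hence a vertex at $+$ with all labels zero has weight asymptotic to
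$$I_{g_{\mathsf v},k_{\mathsf v}}\;y_+^{-(2g_{\mathsf v}-2+k_{\mathsf v})}\,\varepsilon^{-(3g_{\mathsf v}-3+k_{\mathsf v})}.$$
Other labels give a smaller order. Vertices at $-$ have bounded weight. In the polymer class, all vertex weights are bounded.

**Step 4: dominant graphs.** Define $Y$ by $1/Y=1/y_+-1/y_-$. It is positive for $\varepsilon>0$, and $Y\sim y_+$ if $y_+^*=0$. By (2.2), the dominant terms of (3.6) have all labels zero and are as follows.

- *Generic:* the one-vertex graph at $+$.
- *Touching:* all stable graphs with every vertex at $+$.
- *Polymer:* the graphs with $3g-3+k$ edges, which are the trivalent graphs with vertices of genus $0$. Each half-edge or leg at $-$ carries the sign $\cos E_1L=-1$. So summing over the two points gives $1/Y$ per vertex.

In all three classes,
$$\langle\varphi_1,\dots,\varphi_k\rangle_g=(Y^2\varepsilon^3)^{1-g}\Big(\frac{t\rho^\bullet(0)}{Y\varepsilon}\Big)^k\Big(A_{g,k}\prod w(\varphi_i)+o(1)\Big).$$

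By (4.8), $dt/dL\sim Y/\rho^\bullet(0)$, which vanishes to order $p-1$. Hence $t_*-t\sim Y\varepsilon/(p\rho^\bullet(0))$, and $\varepsilon$ is an invertible analytic function of $\Delta^{1/p}$.

Finally, $Y^2\varepsilon^3$ is asymptotic to a positive multiple of $\Delta^{5/2}$, $\Delta^{3/2}$ and $\Delta^{5/3}$ in the generic, polymer and touching classes respectively. This proves Proposition 6 when $L_*<\infty$.

## 7. The case $L_*=\infty$

Now $n\le2$, $\lambda_+^*=c$ and $\beta\to\beta_*=4r_*>0$. We use (4.3) and (4.4) as definitions for complex parameters. All estimates are uniform for $(t,\beta)$ bounded, $|\chi|\le1$, $|\operatorname{Im}L|\le4$ and $\operatorname{Re}L\to\infty$. Put $Q=e^{-2L}$.

**Step 1: expansions.** Split a polynomial $\varphi$ into its even and odd parts in $x$, and shift the Fourier integral by $i\pi$. For $E\neq0$ this gives
$$\varphi_E=\frac\pi L(-1)^m\Big(\frac{\Pi_1(E)}{2\sinh(\pi E/2)}+\frac{\Pi_0(E)}{2\cosh(\pi E/2)}\Big),$$
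where $\Pi_1$ is an odd polynomial and $\Pi_0$ an even one. Their coefficients come from the Laurent expansion of $x$ at its pole, so they are holomorphic in $(\beta,Q)$ for $|Q|<1$.

Thus each of $\rho,\rho^\bullet,\rho^\varphi$ has Fourier coefficients $\frac\pi L(-1)^m\Psi(E)$, where $\Psi=N/(2\cosh\pi E-n)$. Here $N$ is even and entire, and is bounded by a polynomial times $e^{\pi|\operatorname{Re}E|/2}$. For $n=2$, the zero mode has the extra term $\frac\pi L(t_0-\Psi(0))$, with $t_0=t,1,0$ respectively.

Near $\chi=L$ the signs $(-1)^m$ cancel, and the Fourier series are Riemann sums. They converge by dominated convergence. In particular all data at $-$ are bounded. By (4.5) and (5.1), $y_-$ has a positive limit as $(t,\beta,L)\to(t_*,\beta_*,\infty)$.

In the same way, (4.4) shows that all edge weights are bounded. By (2.4), those between $+$ and $+$ converge to the edge weights of (2.3).

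Near $\chi=0$, integrate $\pi\Psi(E)\cos(E\chi)/\sin(EL)$ around the region $|\operatorname{Im}E|<3+|\operatorname{Re}E|$. The residues at $E=\pi m/L$ give the Fourier series, and the boundary integral is $O(e^{-3L})$. For $n<2$, the remaining poles are simple, and the series equals
$$\sum_{\kappa\in\{\nu,\,2-\nu,\,2+\nu\}}\frac{N(i\kappa)}{\sin\pi\kappa}\,\frac{\cosh\kappa\chi}{\sinh\kappa L}+O(e^{-3L}).\tag{7.1}$$
For $n=2$, the remaining poles are at $\pm2i$ and have order at most two.

It follows that $\rho^\bullet(0)\sim4\sin(\pi\nu/2)e^{-\nu L}$ for $n<2$, while $\rho^\bullet=\pi/L$ for $n=2$. In both cases
$$\rho^\varphi(\chi)/\rho^\bullet(0)\to\Omega_\varphi(\beta)\cosh\nu\chi\tag{7.2}$$
with $\Omega_\varphi$ holomorphic. Moreover, up to $O(e^{-3L})$,
$$\rho(\chi)-\rho(0)\cosh\nu\chi=\begin{cases}\displaystyle\sum_\pm\Lambda_\pm\, e^{-(2\pm\nu)L}\big(\cosh(2\pm\nu)\chi-\cosh\nu\chi\big),&n<2,\\[3mm] e^{-2L}\big[(\Lambda_-L+\Lambda_+)(\cosh2\chi-1)-\Lambda_-\chi\sinh2\chi\big],&n=2,\end{cases}\tag{7.3}$$
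where $\Lambda_\pm$ are holomorphic in $(t,\beta,Q)$. Whenever $\rho(0)=0$, this gives
$$y_+/\rho^\bullet(0)=O\big(L^2e^{-(2-2\nu)L}\big)=O(e^{-L}).\tag{7.4}$$

**Step 2: the complex branch.** The map $(t,\beta)\mapsto(\rho(0)/\rho^\bullet(0),\,\rho(L))$ converges locally uniformly as $L\to\infty$, and so do its derivatives. We evaluate the limiting Jacobian at $(t_*,\beta_*)$ along the real solution.

The first component has $t$-derivative $1$. Since $x''(0)\sim a$ and $x''(L)\sim-b$, equations (4.7) and (7.4) show that the two $\beta$-derivatives tend to $0$ and $-y_-^*/\beta_*$. So the limiting Jacobian is invertible.

Hence the edge equations have a unique solution $(t(L),\beta(L))$ near $(t_*,\beta_*)$. It is holomorphic in $L$, tends to $(t_*,\beta_*)$, and is the combinatorial solution for real $L$.

Equation (4.8) continues analytically. With (7.4) it gives
$$\frac{dt}{dL}=\frac{y_+}{\rho^\bullet(0)}(1+o(1))=O(e^{-L}),\qquad \frac{db}{dL}=O(e^{-L}).\tag{7.5}$$
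Since $b=\beta(1+O(Q))$, both $t-t_*$ and $\beta-\beta_*$ are $O(e^{-L})$. Because $\nu<\frac12$, we may replace $\Lambda_\pm$ in (7.3) by their limits $\Lambda_\pm^*$, with total error $o(e^{-5L/2})$.

**Step 3: no further degeneration.** For real $L$ we have $x''(0)\sim a\sim4\beta_*e^{-L}$. So (4.5) and (5.1) bound $y_+$ below by a positive multiple of $e^{-5L/2}$. Therefore $(\Lambda_-^*,\Lambda_+^*)\ne(0,0)$.

For $n<2$, call the model *dense* if $\Lambda_-^*\ne0$, and *dilute* otherwise. For $n=2$, call it *marginal*. Put $\kappa=1+\mu$, so that $\kappa<\frac52$ and $p=\kappa-\nu$. In every case (7.3) gives
$$y_+\sim C\,L^je^{-\kappa L},\qquad \frac{\rho(\chi)}{y_+}\to\frac{2(\cosh\kappa\chi-\cosh\nu\chi)}{\kappa^2-\nu^2}=\frac{\sinh\chi\,\sinh\mu\chi}{\mu}.\tag{7.6}$$
Here $C>0$, $j=0$ for $n<2$, and $j\in\{0,1\}$ for $n=2$. Integrating (7.5) along horizontal lines,
$$t_*-t\sim\frac{y_+}{p\,\rho^\bullet(0)}\sim C'L^{j+\iota}e^{-pL},\qquad C'>0.\tag{7.7}$$

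On $|\operatorname{Im}L|\le\frac72$, the function $-p^{-1}\log\Delta$ has derivative tending to $1$ and imaginary part $\operatorname{Im}L+o(1)$. So it is univalent far to the right, and its image contains a half-strip with imaginary parts in $[-\pi,\pi]$. Since $p>1$, this makes $L$ a holomorphic function of small $\Delta$ in $|\arg\Delta|<\pi$.

**Step 4: dominant graphs.** By (7.2), (7.6) and the convergence of the edge weights, the graphs with all vertices at $+$ contribute
$$y_+^{2-2g}\Big(\frac{t\rho^\bullet(0)}{y_+}\Big)^k\Big(A_{g,k}\prod w(\varphi_i)+o(1)\Big).$$

A vertex at $-$ carries at most $k_{\mathsf v}\le3(2g_{\mathsf v}-2+k_{\mathsf v})$ legs. Relative to the order above, it therefore costs a factor
$$O\Big(\big|y_+/\rho^\bullet(0)^3\big|^{2g_{\mathsf v}-2+k_{\mathsf v}}\Big).$$
This tends to zero, because $\kappa\ge2-\nu>3\nu$.

By (7.7), $t\rho^\bullet(0)/y_+\sim1/(p\Delta)$. For $n<2$ we get $y_+^{-2}\sim D\Delta^{-2\kappa/p}$, and $2\kappa/p=2-\gamma$. For $n=2$ we have $L\sim\frac12\log(1/\Delta)$ and $y_+\sim2\pi t_*\Delta/L$, so $D=(4\pi t_*)^{-2}$. This completes the proof of Proposition 6. ∎

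## 8. Proof of Theorem 1

Put $w_l=w(\lambda^l)$. We first show that $w_l>0$.

For $0<t<t_*$, let $\pi_m$ be the sum of column $m$ of the nonnegative matrix $(1-nK)^{-1}$. By (3.4),
$$\rho^\varphi(0)\ \text{ is proportional to }\ \sum_m\pi_m\,m\,[z^m]\varphi(\lambda(z)),$$
with a positive factor independent of $\varphi$. We have $\pi_m\ge n\pi_{m'}K_{m'm}$, and each $K_{m'm}$ is positive and increasing in $t$. So each ratio $\pi_m/\pi_{m'}$ stays bounded as $t\uparrow t_*$.

Hence the nonnegative numbers $w_l$ are either all zero or all positive. Since $w(V)=1$, they are all positive.

Next, a rooted boundary of length two can be closed into an oriented uncrossed edge. The only exception is the one-edge planar map. A rooted boundary of length $j$ with weight $q_j/j$ is the same as a marked unvisited face. So inserting $V$ multiplies the weight of a configuration by
$$\#\{\text{uncrossed edges}\}-\#\{\text{unvisited non-boundary faces}\}.$$
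There are as many crossed edges as visited triangles, so by Euler's formula this number is $v+2g-2+k$. Thus, for all $g,k\ge0$ and $v\ge3$,
$$[t^v]\langle V,\varphi_1,\dots,\varphi_k\rangle_g=(v+2g-2+k)\,[t^v]\langle\varphi_1,\dots,\varphi_k\rangle_g.\tag{8.1}$$

Let $k\ge1$ and $2g-2+k>0$. Then $(2-\gamma)(g-1)+k>0$, since $\gamma>-1$. Lemma 5, Proposition 6 and the transfer theorem [FS, Ch. VI] give the asymptotics of Theorem 1, with the constant on the right of (1.1). It is positive by Lemma 4.

Taking all $\varphi_i=V$ in (8.1) shows that this constant does not depend on $k$. Applying (8.1) three times extends the result to every $(g,k)$. ∎

## 9. Proof of Theorem 2

The value of $D$ was found in Section 7. Since $A_{0,3}=1$, we have $C_0=1/8$. Let $g\ge1$.

In (2.3) with $\nu=0$, put $\xi=e^{2i\theta}$ and $X=X_0+X_1$, where $X_0=-\log\xi$ and $X_1=2\log(1+\xi)$. Then $B=d\xi\,d\xi'/(\xi-\xi')^2$. The form $dX$ has the single zero $\xi=1$, with involution $\xi\mapsto1/\xi$. The even part of $-\xi\,dX$ is $-4i\,\omega_{0,1}$.

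Hence $\omega_{g,1}=(-4i)^{2g-1}\tilde\omega_{g,1}$, where $\tilde\omega_{g,1}$ is produced by the recursion from $-\xi\,dX$. Since $\int_\infty^0B(\cdot,\xi)=d\xi/\xi=2i\,d\theta$, formula (2.1) gives
$$2i\,A_{g,1}=(-4i)^{2g-1}\int_\infty^0\tilde\omega_{g,1}.\tag{9.1}$$

Let $\mathcal S(u)=2\sinh(u/2)/u$, $\partial=d/d\xi$, and $\hat X=\mathcal S(\hbar\partial)^{-1}X_0+\mathcal S(\hbar\partial/2)^{-1}X_1$. We apply [ABDKS, Proposition 3.1] to the curve $(X,\xi)$. As $d\xi$ has no simple pole, their logarithmic recursion is the ordinary one, and their formula reads
$$\tilde\omega_{g,1}=-[\hbar^{2g}]\sum_{j\ge0}\Big(d\circ\frac1{dX}\Big)^j\,[u^{j+1}]\;e^{-u(\mathcal S(u\hbar\partial)\hat X-X)}\,d\xi .$$

Put $Z=\hat X-X$, and let $\mathcal Z$ be its primitive vanishing at infinity. Then $\tilde\omega_{g,1}=d\Phi$, where
$$\Phi\,dX=[\hbar^{2g}]\big(\mathcal Z\,dX-\tfrac12Z^2d\xi\big)+d(\text{a rational function}).$$
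The function $\Phi$ is regular at $0$ and $\infty$, where $dX$ has residue $-1$. The right side has no residue at infinity. Therefore
$$\int_\infty^0\tilde\omega_{g,1}=[\hbar^{2g}]\operatorname*{Res}_{\xi=0}\big(\tfrac12Z^2-\mathcal ZX'\big)d\xi .$$

Only products of a derivative of $X_0$ with a derivative of $X_1$ contribute. They are $X_0^{(2j)}X_1^{(2g-2j)}$ for $0<j<g$, together with $-X_0^{(2g-1)}X_1'$ and $-X_0'X_1^{(2g-1)}$. By integration by parts, each has residue $X_1^{(2g-1)}(0)=2(2g-2)!$. Summing their coefficients,
$$\int_\infty^0\tilde\omega_{g,1}=2\,(2g-2)!\;[\hbar^{2g}]\frac1{\mathcal S(\hbar)\,\mathcal S(\hbar/2)}.$$

Substituting $\hbar=4is$ and using (9.1) gives
$$A_{g,1}=(2g-2)!\,[s^{2g-2}]\frac1{2\sin s\,\sin2s}.$$
By (1.1), $C_g=A_{g,1}/(2(2g-2)!)$, which proves the theorem. ∎

## 10. Proof of Theorem 3

### The fully packed model

We show that $M_+\ne0$ whenever $L$ is finite and $L\le L_n$. By Lemma 5, this forces $L_*=L_n$. It also excludes the touching class.

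The function $W$ is holomorphic on the closed cylinder, and $W(\chi+i\pi)$ is even. It satisfies
$$W(\chi)+W(-\chi)+nW(\chi+i\pi)=c-x(\chi).$$
Also $x_E=\pi\beta(-1)^m/(2L\cosh(\pi E/2))$. Solving in Fourier modes shows that $\partial_\chi W(0)$, and hence $M_+$, is a nonzero multiple of
$$\Sigma=\sum_{m\in\mathbb Z}\frac{(-1)^m\,m\,(\tau^{-m}-\tau^m)}{\tau^{2m}+\tau^{-2m}+n},\qquad \tau=e^{-\pi^2/2L}.$$

Write $n=\xi+1/\xi$ and $\vartheta(\eta)=(\eta;\tau^2)_\infty(\tau^2/\eta;\tau^2)_\infty$. Kronecker's identity states that
$$\sum_{m\in\mathbb Z}\frac{\eta^m}{1+\xi\tau^{2m}}=(\tau^2;\tau^2)_\infty^2\,\frac{\vartheta(-\xi\eta)}{\vartheta(-\xi)\,\vartheta(\eta)}\qquad(\tau^2<|\eta|<1).$$
Apply $\eta\partial_\eta$ at $\eta=-\tau$, use $\vartheta'(\pm\tau)=0$, and symmetrise in $m$. This gives
$$\Sigma=\frac{2(\tau^2;\tau^2)_\infty^2\;\Theta'(n)}{\vartheta(-\tau)\prod_{j\ge1}(1+n\tau^{2j}+\tau^{4j})},\qquad \Theta(n)=\vartheta(\xi\tau)=\prod_{j\ge1}(1-n\tau^{2j-1}+\tau^{4j-2}).$$

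The zeros of $\Theta$ are $n_j=\tau^{2j-1}+\tau^{1-2j}$, and $\Theta'/\Theta=\sum_j(n-n_j)^{-1}$. Thus $\Theta'\ne0$ for $n\le n_1$, and $\Theta'/\Theta$ decreases on $(n_1,n_2)$.

The relation $\vartheta(\tau^2\eta)=-\vartheta(\eta)/\eta$ gives $(\xi-1/\xi)\Theta'/\Theta=1$ at $\xi=\tau^{-2}$. So $\Theta'/\Theta$ is still positive at the point $\tau^2+\tau^{-2}$ of $(n_1,n_2)$. Hence $\Sigma\ne0$ for all $0<n\le2\cosh(\pi^2/L)$, as required.

It remains to exclude the dilute class for $n<2$. For $V=\lambda^2/2$, the numerator of Section 7 is
$$N(E)=\big((2-n)t-\tfrac12\beta^2E^2\big)\cosh\tfrac{\pi E}2+c\beta E\sinh\tfrac{\pi E}2 .$$
At $E=i(2-\nu)$ both summands are negative. By (7.1), $\Lambda_-^*\ne0$, so the model is dense.

### The other classes

Fix $n$ and $h$. Let $q_3=q$ range over $[0,\infty)$, with all other $q_j=0$. The inequality $M_+\ge0$ gives $q\lambda_+^*\le1$. So for large $q$ the value $L_*$ is small, and the model is generic.

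By Lemma 5, $t_*$ is found by following the solution of the edge equations from small $t$ until $y_+=0$ or $L=L_n$. The Jacobians in Sections 5–7 are invertible along this path, including at its end. So the path depends continuously on $q$, and in the generic class so does its continuation slightly past the end. The following conditions are therefore open in $q$:

- $y_+$ first vanishes at some $L<L_n$, where it changes sign (generic);
- $y_+>0$ up to and including $L=L_n<\infty$ (polymer);
- $n<2$, and $e^{(2-\nu)L}y_+>0$ up to and including $L=\infty$ (dense).

The interval $[0,\infty)$ is not a union of two disjoint nonempty open sets. Hence some $q$ gives the dilute class if $n<2$, and the touching class if $n>2$. ∎

## References

- [ABDKS] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Log topological recursion through the prism of x−y swap*, arXiv:2312.16950.
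- [BBD] G. Borot, J. Bouttier, B. Duplantier, *Nesting statistics in the O(n) loop model on random planar maps*, arXiv:1605.02239.
- [BBG] G. Borot, J. Bouttier, E. Guitter, *More on the O(n) model on random maps via nested loops: loops with bending energy*, arXiv:1202.5521.
- [BC] E. Bender, E. R. Canfield, *The asymptotic number of rooted maps on a surface*, J. Combin. Theory A 43 (1986).
- [BD] N. Berestycki, W. Da Silva, *The self-dual point of Fortuin–Kasteleyn planar maps is critical*, arXiv:2512.05867.
- [BE] G. Borot, B. Eynard, *Enumeration of maps with self avoiding loops and the O(n) model on random lattices of all topologies*, arXiv:0910.5896.
- [BEO] G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion, and applications*, arXiv:1303.5808.
- [BG] J. Bouttier, E. Guitter, *Planar maps and continued fractions*, arXiv:1007.0419.
- [BGF] G. Borot, E. Garcia-Failde, *Nesting statistics in the O(n) loop model on random maps of arbitrary topologies*, arXiv:1609.02074.
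- [BGH] A. Barhoumi, R. Gharakhloo, N. Hayford, *Universal asymptotics and exact enumeration of Eulerian maps*, arXiv:2607.14342.
- [Bu] T. Budd, *Winding of simple walks on the square lattice*, J. Combin. Theory A 172 (2020).
- [DHPW] W. Da Silva, X. Hu, E. Powell, M. D. Wong, *Scaling limits of critical FK-decorated random planar maps with q=4*, arXiv:2511.21480.
- [DK] B. Durhuus, C. Kristjansen, *Phase structure of the O(n) model on a random lattice for n>2*, hep-th/9609008.
- [DOSS] P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, *Identification of the Givental formula with the spectral curve topological recursion procedure*, arXiv:1211.4021.
- [E1] B. Eynard, *Invariants of spectral curves and intersection theory of moduli spaces of complex curves*, Commun. Number Theory Phys. 8 (2014).
- [E2] B. Eynard, *Counting Surfaces*, Birkhäuser, 2016.
- [EK] B. Eynard, C. Kristjansen, *More on the exact solution of the O(n) model on a random lattice and an investigation of the case |n|>2*, hep-th/9512052.
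- [FS] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
- [GaK] M. Gaudin, I. Kostov, *O(n) model on a fluctuating planar lattice: some exact results*, Phys. Lett. B 220 (1989).
- [GrK] D. Gross, I. Klebanov, *One-dimensional string theory on a circle*, Nucl. Phys. B 344 (1990).
- [HK] S. Higuchi, I. Kostov, *Feynman rules for string field theories with discrete target space*, hep-th/9506022.
- [K] I. Kostov, *Strings with discrete target space*, hep-th/9112059.
- [KH] I. Klebanov, A. Hashimoto, *Non-perturbative solution of matrix models modified by trace-squared terms*, Nucl. Phys. B 434 (1995).
- [Ko] A. Korzhenkova, *The exploration process of critical Boltzmann planar maps decorated by a triangular O(n) loop model*, arXiv:2112.11576.
- [O] OpenAI, *Brownian continuum random tree limits of finite Fortuin–Kasteleyn maps above four*, preprint, 2026, github.com/openai/math.
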